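\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{qn}{Question}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\nc}[1]{\langle\!\langle #1\rangle\!\rangle}

\title{Realizing doubly slice and stabilization genera by Brunnian links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Each way of orienting and coloring the components of a link has a doubly slice genus $g_{ds}$ and a stabilization genus $g_{st}$. We show that, subject to three natural conditions, these numbers can be prescribed for all colorings at once and realized by a single Brunnian boundary link. In particular, for any $n\ge2$ and $1\le s\le d$, there is an $n$-component Brunnian boundary link which is doubly slice for every coloring but the finest one, and which has $g_{st}=s$ and $g_{ds}=d$. The three conditions are necessary if cross-sections may contain extra split unknots. We also construct a boundary link of two 2-spheres which is weakly but not strongly doubly slice.
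\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

This paper is about the links in $S^3$ that can be cut out of trivial surface-links in $S^4$, and about the genus that this requires.

A surface-link is \emph{trivial} if its components bound disjoint handlebodies. Every knot is the intersection of a trivial surface with the equator $S^3\subset S^4$, and the least genus of such a surface is the \emph{doubly slice genus} of Livingston--Meier \cite{LM}. Chen \cite{Chen} showed that it is unbounded on slice knots. Orson--Powell \cite{OP} bounded it below by the signature function and realized all possible pairs consisting of a slice genus and a doubly slice genus. Further bounds, coming from $L^2$-signatures, are due to Kim--Kim \cite{KK}.

For a link one has to say which components lie on the same surface. Following \cite{MM,CO}, a \emph{coloring} $c$ of an ordered oriented $n$-component link $L$ is a partition of the components into $|c|$ classes, together with a new orientation of each class, taken up to reversing the whole class. The colorings form a finite set $\mathcal C_n$. We write $c'\le c$ if $c'$ is obtained from $c$ by merging classes, with any relative orientations. The finest coloring $c_{\max}$ has $n$ colors, and the colorings with one color are the quasi-orientations. We call $(L,c)$ a \emph{cross-section} of an oriented $|c|$-component surface-link $F$ if the components of $F$ meet the equator transversely in the oriented color classes.

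The doubly slice genus $g_{ds}(L,c)$ of Conway--Orson \cite{CO} is the least total genus of a trivial surface-link with cross-section $(L,c)$. If it vanishes, $L$ is \emph{doubly slice} for $c$. This is called \emph{weak} double sliceness when $|c|=1$ and \emph{strong} double sliceness when $c=c_{\max}$. Jung--Kang--Kim \cite{JKK} introduced a smaller invariant, the \emph{stabilization genus} $g_{st}(L,c)$, by allowing the surface-link to be stabilized and then destabilized before it becomes trivial; see Section \ref{sec:genus}. We omit $c$ from the notation when $c=c_{\max}$.

Several examples show that these notions differ. McDonald \cite{McD1} and McCoy--McDonald \cite{MM} found weakly doubly slice links which are not strongly doubly slice. Conway--Orson \cite{CO} found a 4-component link which is doubly slice with two colors but not with three, and a 2-component link which is weakly doubly slice for just one quasi-orientation. The closest work to ours is \cite[Theorem 1.1]{JKK}. It gives, for each $j\ge1$, a 2-component boundary link with unknotted components which is weakly doubly slice for both quasi-orientations and has $g_{st}=1$ and $g_{ds}\ge 2j$.

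We ask which values the two genera can take on all colorings simultaneously. Call a pair of functions $s,d\colon\mathcal C_n\to\Z_{\ge0}$ \emph{admissible} if
\begin{enumerate}
\item[(A1)] $s(c')\le s(c)$ and $d(c')\le d(c)$ whenever $c'\le c$;
\item[(A2)] $s(c)\le d(c)$, and $s(c)=0$ only if $d(c)=0$;
\item[(A3)] $s(c)=d(c)$ when $|c|=1$.
\end{enumerate}
Recall that a link is \emph{Brunnian} if all its proper sublinks are unlinks. Our main result is the following.

\begin{thm}\label{main}
Let $n\ge2$ and let $(s,d)$ be admissible. There is a smoothly slice, Brunnian, $n$-component boundary link $L$ such that
\[
g_{st}(L,c)=s(c)\quad\text{and}\quad g_{ds}(L,c)=d(c)\qquad\text{for every }c\in\mathcal C_n,
\]
in both the smooth and the locally flat category.
\end{thm}

Taking functions supported on $c_{\max}$ gives the sharp form of the theorem of Jung--Kang--Kim.

\begin{cor}\label{pairs}
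For any integers $n\ge2$ and $1\le s\le d$, there is a Brunnian $n$-component boundary link $L$ with $g_{st}(L)=s$ and $g_{ds}(L)=d$ which is doubly slice for every coloring other than $c_{\max}$. In particular, $L$ is weakly doubly slice for all orientations.
\end{cor}

Apart from $(0,0)$, no other pair $(g_{st},g_{ds})$ occurs for a boundary link, because (A2) follows from the definitions. Conditions (A1) and (A3) come from attaching tubes. A tube may have to cross the equator, and then it adds split unknots to the cross-section. So let $\widetilde g_{st}(L,c)$ and $\widetilde g_{ds}(L,c)$ be the minima of the two genera over all split unions of $L$ with an unlink, whose components are added to the existing color classes. For these invariants, and for double sliceness itself, our realization is complete.

\begin{thm}\label{converse}
Let $n\ge2$. The following hold in either category.
\begin{enumerate}
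\item A pair $(s,d)$ equals $(\widetilde g_{st}(L,\cdot),\widetilde g_{ds}(L,\cdot))$ for some $n$-component boundary link $L$ if and only if it is admissible.
\item A subset of $\mathcal C_n$ is the set of colorings for which some $n$-component link is doubly slice if and only if it is closed under merging colors.
\end{enumerate}
\end{thm}

That colors can be merged by tubing was observed in \cite{McD1,CO}. For (2) we supply an argument which keeps the tubes off the equator. We do not prove that (A1) and (A3) are necessary for $g_{st}$ and $g_{ds}$ themselves in positive genus; see Question \ref{q}.

Jung--Kang--Kim also treated links of $m$-spheres for $m\ne2$ \cite[Theorem 1.3]{JKK}. We settle the remaining dimension.

\begin{thm}\label{twolink}
There is a boundary link of two unknotted 2-spheres in $S^4$ which is weakly doubly slice for both quasi-orientations but not strongly doubly slice.
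\end{thm}

Our lower bounds extend the signature bounds of \cite{OP,CO,JKK} to nonabelian representations. Such signatures were used for link concordance by Levine \cite{Lev}. As in \cite{CL,OP}, we evaluate them at singular points, where they need not vanish on slice links. Our upper bounds are close in spirit to the band bound of McDonald \cite{McD2}. The proof of Theorem \ref{twolink} uses the branched covering argument of \cite{JKK} with a different pattern.

\section{Motivating Example}

This section illustrates the method for $n=2$ and is not used later. We write $[g,h]=ghg^{-1}h^{-1}$.

Our links are obtained from the unlink by surgery on $b$ Hopf links $\alpha_j\cup\beta_j$. The curve $\beta_j$ follows a word $r$ in the meridians $x,y$ of the unlink and the meridian $a$ of $\alpha_j$. In dimension four only the homotopy class of $\beta_j$ matters, so the surgery can be undone as soon as $r=a$. Consider
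\[
r=a\,\bigl[[x,y],[x,a]\bigr].
\]
There are three ways to force $r=a$.
\begin{itemize}
\item The relation $y=x^{\pm1}$ comes from merging the colors and costs no genus. So the link is weakly doubly slice.
\item The relation $[x,a]=1$ costs one stabilization for each $j$. These become trivial once the surgery is undone, so $g_{ds}\le b$.
\item The relation $[x,y]=1$ costs one nontrivial stabilization, which serves all $j$. So $g_{st}\le1$.
\end{itemize}

Lower bounds come from representations which annihilate the Fox derivative of $r$, here $1+([x,y]-1)(x-1)$. Characters send this element to $1$. We therefore use finite Heisenberg groups, in which $[x,y]$ acts by a nontrivial scalar, and we replace the factors $g-1$ by polynomials in $g$ which act as the identity. To obtain the intermediate values of $g_{st}$ exactly, we also arrange that one stabilization does the work of both kinds.

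\section{Surgery along Brunnian braids}\label{sec:construction}

In this section we turn a list of words into a link, and compute the twisted signatures of an associated 4-manifold.

Let $\F_n$ be the free group on $x_1,\dots,x_n$. For $z\in\F_n*\langle a\rangle$, let $z(g)$ be the result of substituting $g$ for $a$. Let $\partial z\in\Z[\F_n]$ be the Fox derivative with respect to $a$, evaluated at $a=1$. Thus
\[
\partial a=1,\qquad \partial x_i=0,\qquad \partial(zz')=\partial z+z(1)\,\partial z'.
\]

\begin{defn}
A word $r\in\F_n*\langle a\rangle$ is \emph{Brunnian} if $r(1)=1$ and $r$ becomes $a$ when any one of the $x_i$ is set equal to $1$.
\end{defn}

Let $\mathbf r=(r_1,\dots,r_b)$ be Brunnian words. Form a pure braid with strands $U_1,\dots,U_n,\alpha_1,\beta_1,\dots,\alpha_b,\beta_b$, in this order, as follows. For $j=1,\dots,b$ in turn, the strand $\beta_j$ travels along the loop $r_j(a_j)$ while the other strands stay fixed. Here $x_i$ and $a_j$ are the standard loops around $U_i$ and $\alpha_j$. Denote the closed braid by $U\cup\alpha\cup\beta$.

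The sublink $U\cup\alpha$ is an unlink. Its group is free on the meridians $x_i,a_j$, which are dual to a system of disjoint spanning disks, and $\beta_j$ represents $r_j(a_j)$ up to conjugacy. Deleting $U_i$ sets $x_i=1$ in the braid word. What is left is then the split union of an unlink and the Hopf links $\alpha_j\cup\beta_j$.

Let $W_0\cong\natural^b(S^1\times B^3)$ be obtained from $B^4$ by regarding the $\alpha_j$ as dotted circles. Attach 2-handles to $W_0$ along the $\beta_j$ with framing $N$, and call the result $W$. The handles cancel in pairs, so $W\cong B^4$. Let $L=L(\mathbf r)$ be the link $U$, viewed in $\partial W\cong S^3$. The integer $N$ is fixed in Lemma \ref{form}.

\begin{lem}\label{brunnian}
The link $L$ is Brunnian and smoothly slice.
\end{lem}
\begin{proof}
After $U_i$ is deleted, the surgery curves are split from the rest of $U$. So $L-L_i$ is an unlink. The spanning disks of $U$ miss $\alpha$, and pushing them into $W_0$ gives slice disks.
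\end{proof}

To treat Theorem \ref{converse} at the same time, let $U'$ be an unlink with $n'\ge0$ components, split from $U\cup\alpha\cup\beta$. Put $L'=L\sqcup U'$ and let $X_{L'}$ be its exterior. Attach 2-handles to $B^4$ along the $\alpha_j$ with framing $0$ and along the $\beta_j$ with framing $N$. The result $Y_0$ has boundary $\partial W$ and signature zero.

Let $\Delta\subset B^4$ be the standard slice disks of $U\sqcup U'$, and let $V$ be their exterior in $Y_0$. Since $r_j(1)=1$, all the attaching circles are null-homotopic in the complement of $U\sqcup U'$. Hence $\pi_1(V)=\F_{n+n'}$, and inclusion gives a homomorphism
\[
\psi\colon\pi_1(X_{L'})\to\F_{n+n'}
\]
which takes meridians to conjugates of the generators. For a unitary representation $\rho$, we write $\sign_\rho$ and $b_i^\rho$ for the twisted signature and the twisted Betti numbers.

\begin{lem}\label{form}
\leavevmode
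\begin{enumerate}
\item Every homomorphism from $\pi_1(X_{L'})$ to a nilpotent group factors through $\psi$.
\item If $N$ is large enough, depending only on $\mathbf r$, then every finite-dimensional unitary representation $\rho$ of $\F_{n+n'}$ satisfies
\[
\sign_\rho V=\sum_{j=1}^b\dim\ker\rho(\partial r_j).
\]
\end{enumerate}
\end{lem}
\begin{proof}
The map $\psi$ is bijective on $H_1$ and surjective on $H_2$. By Stallings' theorem \cite{Sta}, it induces isomorphisms on all lower central quotients. This proves (1).

The manifold $V$ is homotopy equivalent to a wedge of circles and $2b$ spheres. The spheres are the cores of the 2-handles, capped off by the spanning disks of the $\alpha_j$ and by null-homotopies of the $\beta_j$. Push the spanning disks slightly into $B^4$, and the null-homotopies further in. The spheres coming from $\alpha$ are then disjoint, with trivial normal bundles.

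The spheres of $\alpha_i$ and $\beta_j$ meet once for each crossing of $\beta_j$ with the disk of $\alpha_i$. The group element at such a point is the corresponding initial segment of $r_j$, evaluated at $a=1$. So the equivariant intersection number is $\delta_{ij}\partial r_j$, for a suitable choice of whiskers and orientations. The intersection form over $\Z[\F_{n+n'}]$ is therefore
\[
\begin{pmatrix}0&D^*\\ D&C+NI\end{pmatrix},\qquad D=\operatorname{diag}(\partial r_1,\dots,\partial r_b),
\]
where $C$ is a hermitian matrix over $\Z[\F_n]$ that does not depend on $N$.

Take $N$ larger than the sum of the absolute values of all coefficients in $C$. Then $P=\rho(C)+NI$ is positive definite for every unitary $\rho$. The twisted form is congruent to $(-\rho(D)^*P^{-1}\rho(D))\oplus P$, whose signature is $\dim\ker\rho(D)$.
\end{proof}

From now on $N$ is as in (2).

\section{Doubly slice genus and stabilization genus}\label{sec:genus}

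In this section we bound both genera of $L(\mathbf r)$ from above and below. The upper bounds are smooth. The lower bounds hold for locally flat surfaces, for which we use normal bundles and transversality as in \cite{FQ}. All surface-links are oriented, and $g(F)$ is the sum of the genera of the components.

\begin{defn}[\cite{JKK}]
A \emph{stabilization} of a surface-link is surgery along a 1-handle with both feet on one component. An \emph{unlinking sequence} for $F$ is a sequence of stabilizations, followed by a sequence of their inverses, which turns $F$ into a trivial surface-link. Let $g_{st}(F)$ be the minimum, over such sequences, of the genus of the largest term. Then $g_{st}(L,c)$ is the minimum of $g_{st}(F)$ over all $F$ with cross-section $(L,c)$.
\end{defn}

We use three standard facts; see \cite{HK,Boy}.
\begin{enumerate}
\item[(H1)] The result of surgery along a 1-handle depends only on the homotopy class of its core, among arcs with endpoints on $F$. Null-homotopic cores preserve triviality. So does an arc which joins two components and misses the interiors of the handlebodies.
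\item[(H2)] Surgery along a 1-handle adds one relation to the group of the complement, identifying the meridians at the two feet. If the core is a loop $g$ based next to a component with meridian $x$, the relation is $[x,g]=1$.
\item[(H3)] The group of a trivial surface-link is freely generated by meridians. The image in it of each boundary component of the exterior is generated by a meridian.
\end{enumerate}

We encode a coloring $c$ with $k$ colors by a surjection
\[
\pi_c\colon\F_n\to\F_k=\langle y_1,\dots,y_k\rangle,\qquad x_i\mapsto y_j^{\pm1}.
\]
Here $j$ is the color of the $i$th component, and the sign compares its two orientations. We normalize so that $\pi_c(x_1)=y_1$, and we write $x=x_1$.

\begin{prop}\label{upper}
Let $L=L(\mathbf r)$, let $c$ be a coloring with $k$ colors, and let $g_1,\dots,g_l\in\F_n*\langle a_1,\dots,a_b\rangle$. Put
\[
G_c=\F_k*\langle a_1,\dots,a_b\rangle,\qquad \overline G=G_c/\nc{[x,g_1],\dots,[x,g_l]},
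\]
where words in the $x_i$ are read through $\pi_c$.
\begin{enumerate}
\item If each $g_i$ is one of the $a_j$, and $r_j(a_j)=a_j$ in $\overline G$ for all $j$, then $g_{ds}(L,c)\le l$.
\item Suppose that, for some $w\in\F_n$, we have $r_1(a_1)=a_1w^{-1}$ in $\overline G$, and $r_j(a_j)=a_j$ in $\overline G/\nc{a_1w^{-1}}$ for all $j\ge2$. Then $g_{st}(L,c)\le l$.
\end{enumerate}
\end{prop}
\begin{proof}
In case (1) put $w=1$. Let $M\cong\#^b(S^1\times S^3)$ be the double of $W_0$. Thicken the spanning disks of $U$ to 3-balls transverse to $\partial W_0$, oriented according to $c$. Join the balls of each color into a single 3-ball by 1-handles in the upper half of $M$, away from the belt 3-spheres of $M$. The boundary $T$ of these $k$ balls has cross-section $(U,c)$. Recording intersections with the balls and the belt spheres identifies $\pi_1(M-T)$ with $G_c$, and the inclusion of $\partial W_0-U$ induces $\pi_c*\mathrm{id}$.

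For a family $\gamma$ of disjoint framed circles in $M-T$, let $M_\gamma$ be the result of surgery on $\gamma$. With the framings coming from $W$, the manifold $M_\beta$ is the double of $W$. So it is $S^4$ with its standard equator, and $T\subset M_\beta$ has cross-section $(L,c)$.

Stabilize $T$ by $l$ handles with cores $g_1,\dots,g_l$, based next to $U_1$ and lying in the interior of the upper half of $M$. Call the result $T'$. It has genus $l$, and $T'\subset M_\beta$ still has cross-section $(L,c)$. By (H2), $\pi_1(M-T')=\overline G$.

Choose circles $\gamma_1,\dots,\gamma_b$, disjoint from $T$ and the handles, which represent $a_1w^{-1},a_2,\dots,a_b$. We may arrange that $\gamma_j$ meets the $j$th belt sphere once and misses the others. By handle cancellation away from $T$, the pair $(M_\gamma,T)$ is a trivial spherical link in $S^4$, whatever the framings.

Homotopic embedded circles in a 4-manifold are isotopic. So $\beta_1$ is isotopic to $\gamma_1$ in $M-T'$. After surgery on this circle, the complement of $T'$ has group $\overline G/\nc{a_1w^{-1}}$, and the remaining $\beta_j$ are isotopic there to the remaining $\gamma_j$. Hence
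\[
(M_\beta,T')\cong(M_\gamma,T')
\]
for suitable framings of $\gamma$. Thus $T'\subset M_\beta$ is a stabilization both of $T\subset M_\beta$ and of a trivial link. This proves (2).

In case (1), the cores are null-homotopic in $M_\gamma-T$, since the $a_j$ die there. So $T'$ is trivial by (H1).
\end{proof}

For the lower bound we recall two properties of twisted signatures. First, if $\rho$ is an $m$-dimensional unitary representation with finite image $\Gamma$, then $\sign_\rho=m\cdot\sign$ on closed oriented topological 4-manifolds. Indeed, both sides are bordism invariants over $B\Gamma$, and $B\Gamma$ has the rational homology of a point. Second, $\sign_\rho$ is additive under gluing along a part of the boundary, provided that the boundary of that part is $\rho$-acyclic. This is the twisted form of Novikov--Wall additivity; see \cite{Wall,CNT}. Note also that a product with $S^1$ is $\rho$-acyclic if the circle acts without the eigenvalue $1$.

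\begin{prop}\label{lower}
Let $F$ be a $k$-component surface-link with exterior $X$, whose cross-section is $L'=L(\mathbf r)\sqcup U'$ with some coloring. Let $\rho\colon\pi_1(X)\to U(m)$ have finite image. Suppose that
\begin{enumerate}
\item[(i)] the image of a meridian never has the eigenvalue $1$;
\item[(ii)] the group of each component of $\partial X$ has cyclic image;
\item[(iii)] the restriction of $\rho$ to $\pi_1(X_{L'})$ is $\rho'\circ\psi$, for a representation $\rho'$ of $\F_{n+n'}$.
\end{enumerate}
Put $\sigma=\sum_j\dim\ker\rho'(\partial r_j)$. Then
\begin{equation}\label{ineq}
\sigma\le m\,(g(F)-k+1)+b_1^\rho(X).
\end{equation}
Consequently, $\sigma\le m\,g(F)$ if $F$ is trivial, and $\sigma\le g_{st}(F)$ if $m=1$.
\end{prop}
\begin{proof}
Let $B_\pm$ be the hemispheres and put $X_\pm=X\cap B_\pm$. We first show that $|\sign_\rho X_\pm|=\sigma$.

The closed manifold $Y=Y_0\cup_{S^3}B_\pm$ has signature zero and contains the closed surface $\Sigma=\Delta\cup(F\cap B_\pm)$. The surgery curves have linking number zero with every component of $U\sqcup U'$. So each component $\Sigma_i$ of $\Sigma$ is null-homologous and has trivial normal bundle. The exterior of $\Sigma$ is $Z=V\cup_{X_{L'}}X_\pm$, and by (iii) the two representations combine to a representation $\rho$ of $\pi_1(Z)$.

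Since $\Delta$ consists of disks, (ii) shows that $\rho$ has finite cyclic image on each $\Sigma_i\times S^1\subset\partial Z$. The second oriented bordism group of a cyclic group is zero. Hence $\rho$ extends over $H_i\times S^1$, with the same image, for some compact oriented 3-manifold $H_i$ bounded by $\Sigma_i$. This product is $\rho$-acyclic by (i), and its ordinary signature is zero. Let $\widehat Z$ be the closed manifold obtained by gluing these products to $Z$. Then
\[
\sign_\rho Z=\sign_\rho\widehat Z=m\sign\widehat Z=m\sign Z=m\sign Y=0.
\]
The tori $\partial X_{L'}$ are $\rho$-acyclic. So additivity and Lemma \ref{form} give $|\sign_\rho X_\pm|=\sign_{\rho'}V=\sigma$.

The maps $H_2(X_\pm;\rho)\to H_2(X;\rho)$ preserve the intersection forms and have orthogonal images. It follows that $2\sigma\le b_2^\rho(X)$. By (i) we have $b_0^\rho(X)=b_4^\rho(X)=0$, and $\partial X$ is $\rho$-acyclic. Duality then gives $b_3^\rho(X)=b_1^\rho(X)$. Since $\chi(X)=2-2k+2g(F)$, we get
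\[
b_2^\rho(X)=m\,(2-2k+2g(F))+2b_1^\rho(X),
\]
which proves \eqref{ineq}.

If $F$ is trivial, then $\pi_1(X)=\F_k$ and $b_1^\rho(X)=m(k-1)$. So $\sigma\le m\,g(F)$.

Now let $m=1$, and let $F^*$ be the largest term of an unlinking sequence for $F$. By (H2), its group $G^*$ is obtained from $\pi_1(X)$ by adding $g(F^*)-g(F)$ commutators as relators. So $\rho$ descends to $G^*$, and each relator lowers $b_1^\rho$ by at most one. The group $G^*$ is also a quotient of $\F_k$, so $b_1^\rho(G^*)\le k-1$. Therefore
\[
b_1^\rho(X)\le k-1+g(F^*)-g(F),
\]
and \eqref{ineq} gives $\sigma\le g(F^*)$.
\end{proof}

\section{Proof of the main theorem}

\subsection{Proof of Theorem \ref{main}}
Fix an admissible pair $(s,d)$ and put $b=d(c_{\max})$. If $b=0$ the unlink works, so assume $b\ge1$. We first choose representations, and then choose words whose Fox derivatives they annihilate.

For $g\in\F_n$, let $[g]_c\in\Z^{|c|}$ be the class of $\pi_c(g)$ in the abelianization. For each coloring $c'$, choose
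\begin{equation}\label{u}
u_{c'}\in\ker\pi_{c'}\quad\text{with}\quad [u_{c'}]_c\ne0\ \text{ for all }c\not\le c'.
\end{equation}
This is possible for the following reason. If $c\not\le c'$, then some element $g=x_ix_j^{\pm1}$ of $\ker\pi_{c'}$ has $[g]_c\ne0$. So each of the finitely many conditions excludes a sublattice of smaller rank from the image of $\ker\pi_{c'}$ in $\Z^n$.

Choose homomorphisms $\ell_c\colon\Z^{|c|}\to\Z$ which are nonzero on all $[x_i]_c$ and on all $[u_{c'}]_c$ with $c\not\le c'$. Choose primes $p\ne q$ which divide none of these values, and a primitive $pq$-th root of unity $\zeta$. Let $\omega_c=\zeta^{\ell_c}$, regarded as a character of $\F_{|c|}$.

Put $v=x_1^{2}x_2^{4}\cdots x_n^{2^n}$. For $|c|\ge2$, the second coordinate $\delta_c$ of $[v]_c$ is a signed sum of distinct powers of $2$, so it is nonzero. Let $m$ be a product of two distinct primes, different from $p$ and $q$, which divide no $\delta_c$. Let $A,B\in U(m)$ be the clock and shift matrices, so that
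\[
A^m=B^m=I,\qquad [A,B]=\xi I,
\]
with $\xi$ a primitive $m$-th root of unity. The group $\langle A,B\rangle$ has order $m^3$. The finite group $\Gamma=\langle A,B,\zeta I\rangle$ has commutator subgroup $\langle\xi I\rangle$, so it is nilpotent of class two. For $|c|\ge2$, define $\rho_c\colon\F_{|c|}\to\Gamma$ by
\[
\rho_c(y_1)=\omega_c(y_1)A,\qquad \rho_c(y_2)=\omega_c(y_2)B,\qquad \rho_c(y_j)=\omega_c(y_j)I\quad(j>2).
\]

\begin{defn}
The \emph{abelian test representation of type $c$} is the character $\omega_c\pi_c$ of $\F_n$. For $|c|\ge2$, a \emph{nonabelian test representation of type $c$} is any homomorphism $\F_n\to\Gamma$ which agrees with $\rho_c\pi_c$ modulo $\langle\xi I\rangle$.
\end{defn}

The ambiguity is needed because a surface-link with cross-section $L$ determines the images of the meridians of $L$ only up to conjugacy.

Let $\Phi(t)$ be the product of the cyclotomic polynomials $\Phi_\nu(t)$, over the divisors $\nu$ of $pqm^3$ that have at least two distinct prime factors. Then $\Phi(1)=1$. So we can write
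\[
E(t):=1-\Phi(t)=E_1(t)(t-1),\qquad E_1\in\Z[t].
\]

\begin{lem}\label{test}
Let $\rho$ be a test representation of type $c$.
\begin{enumerate}
\item If $g=x_i$, or $g=u_{c'}$ with $c\not\le c'$, then $\rho(E(g))=I$, and $\rho(g)$ does not have the eigenvalue $1$.
\item If $\rho$ is nonabelian and $\rho(g)=\rho([x,v])$, then $\rho(E(g))=I$.
\end{enumerate}
\end{lem}
\begin{proof}
In (1), $\rho(g)$ is the product of a scalar of order $pq$ and an element whose order divides $m^3$. So the order of each eigenvalue divides $pqm^3$ and is divisible by $pq$. In (2), $\rho(g)=\xi^{\delta_c}I$ has order $m$. In both cases $\rho(g)$ is diagonalizable and its eigenvalues are roots of $\Phi$.
\end{proof}

We now construct the words. For $h=\sum h_gg\in\Z[\F_n]$ and $z\in\F_n*\langle a\rangle$, put
\[
h\cdot z=\prod_g g\,z^{h_g}g^{-1},
\]
with the factors in any fixed order. For a list $\mathcal L=(g_1,\dots,g_l)$ in $\F_n$, put
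\[
\mathcal L*z=E(g_1)\cdot\bigl(E(g_2)\cdot(\cdots(E(g_l)\cdot z))\bigr),\qquad E(\mathcal L)=E(g_1)\cdots E(g_l).
\]
These operations have two properties.
\begin{enumerate}
\item[(W1)] The word $\mathcal L*z$ dies in any quotient in which some $g_i$ dies, or in which $g_l$ commutes with $z$. This holds because $E(1)=0$.
\item[(W2)] If $\rho(z(1))=I$, then $\rho((h\cdot z)(1))=I$ and $\rho(\partial(h\cdot z))=\rho(h)\rho(\partial z)$. This follows from the product rule for $\partial$.
\end{enumerate}

For $1\le j\le b$, let $\mathcal S_j$ be the list of all $u_{c'}$ with $s(c')<j$, followed by $x_n,\dots,x_1$. Define $\mathcal D_j$ in the same way using $d$. If $s(c)\ge j>s(c')$, then $c\not\le c'$ by (A1), and similarly for $d$. So Lemma \ref{test} shows that a test representation $\rho$ of type $c$ satisfies
\begin{equation}\label{active}
\rho(E(\mathcal S_j))=I\ \text{ if }j\le s(c),\qquad \rho(E(\mathcal D_j))=I\ \text{ if }j\le d(c).
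\end{equation}

The first word is designed so that either of two different stabilizations cancels it. Put
\[
\theta=[x,va],\qquad h=E_1(x)\,xv^{-1}x^{-1}E_1(x),\qquad \tau=\mathcal D_1*\bigl(h\cdot[x,\theta]\bigr),
\]
and define
\[
r_1=a\,\tau^{-1}\,\tau(1),\qquad w=\tau(1)^{-1},\qquad R=\theta(w)=[x,vw]\in\F_n.
\]
For the other words, put $\lambda_{\mathcal L}(z)=z\,(\mathcal L*z)^{-1}$. Let $(R,\mathcal D_j)$ be the list $\mathcal D_j$ preceded by $R$, and define
\[
r_j=\lambda_{\mathcal S_j}\bigl(\lambda_{(R,\mathcal D_j)}(a)\bigr)\qquad(2\le j\le b).
\]

\begin{lem}\label{words}
The words $r_1,\dots,r_b$ are Brunnian and have the following properties.
\begin{enumerate}
\item $r_j=a$ in any quotient in which $[x,a]=1$.
\item $r_j=a$ after applying $\pi_c$, if $j>d(c)$.
\item $r_1=aw^{-1}$ in any quotient in which $\theta=1$.
\item $r_j=a$ after applying $\pi_c$ and setting $R=1$, if $j\ge2$ and $j>s(c)$.
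\item $\rho(\partial r_j)=0$ if $\rho$ is the abelian test representation of type $c$ and $j\le s(c)$, or if $\rho$ is a nonabelian test representation of type $c$ and $j\le d(c)$.
\end{enumerate}
\end{lem}
\begin{proof}
Clearly $r_j(1)=1$. Every list contains every $x_i$, so the words are Brunnian by (W1).

For $j\ge2$, statement (1) follows from (W1), since all lists end with $x$. For $j=1$, the relation $[x,a]=1$ gives $\theta=\theta(1)$, and hence $\tau=\tau(1)$. In (2), both $\mathcal S_j$ and $\mathcal D_j$ contain $u_c$, which $\pi_c$ kills. In (3), $\theta=1$ gives $\tau=1$. In (4), the list $\mathcal S_j$ contains $u_c$ and the other list contains $R$.

It remains to prove (5). Let $\rho$ be any test representation. Then $\rho(\theta(1))=\rho([x,v])$ is a scalar, so $\rho([x,\theta(1)])=I$. We have $\partial\theta=xvx^{-1}(x-1)$, and therefore
\[
\rho(\partial[x,\theta])=\rho\bigl((x-1)\,xvx^{-1}(x-1)\bigr).
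\]
Since $\rho(E_1(x)(x-1))=I$, the inverse of this matrix is $\rho(h)$. By (W2), $\rho(\tau(1))=I$ and
\[
\rho(\partial r_1)=I-\rho(E(\mathcal D_1)).
\]
This vanishes when $d(c)\ge1$, by \eqref{active}. As $s\le d$, this proves (5) for $j=1$.

For $j\ge2$, (W2) gives
\[
\rho(\partial r_j)=\bigl(I-\rho(E(\mathcal S_j))\bigr)\bigl(I-\rho(E(R))\rho(E(\mathcal D_j))\bigr).
\]
The first factor vanishes if $j\le s(c)$. Since $\rho(w)=I$, we have $\rho(R)=\rho([x,v])$. So the second factor vanishes if $\rho$ is nonabelian and $j\le d(c)$, by Lemma \ref{test}(2) and \eqref{active}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $L=L(r_1,\dots,r_b)$. It is Brunnian and smoothly slice by Lemma \ref{brunnian}. Fix a coloring $c$.

\emph{Upper bounds.} Apply Proposition \ref{upper}(1) to the elements $a_1,\dots,a_{d(c)}$. Its hypothesis holds by Lemma \ref{words}(1) and (2), so $g_{ds}(L,c)\le d(c)$. For $c=c_{\max}$, intersecting the handlebodies with the equator shows that $L$ is a boundary link.

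If $s(c)=0$, then $d(c)=0$ by (A2), so $g_{st}(L,c)=0$. Otherwise apply Proposition \ref{upper}(2) to the $s(c)$ elements
\[
va_1,\ a_2,\ \dots,\ a_{s(c)}.
\]
In $\overline G$ we have $\theta(a_1)=1$, so $r_1(a_1)=a_1w^{-1}$ by Lemma \ref{words}(3). After setting $a_1=w$, the same relation reads $R=1$. Then $r_j(a_j)=a_j$ for $2\le j\le s(c)$ by Lemma \ref{words}(1), and for $j>s(c)$ by Lemma \ref{words}(4). Hence $g_{st}(L,c)\le s(c)$.

\emph{Lower bounds.} Let $F$ be a locally flat surface-link whose cross-section is $L'=L\sqcup U'$, with a coloring that extends $c$ and has no new colors. Number and orient the components of $F$ to match $\pi_c$, and let $X$ be its exterior.

Since $H_1(X)=\Z^{|c|}$, we may regard $\omega_c$ as a character of $\pi_1(X)$. It satisfies (i)--(iii) of Proposition \ref{lower}, and $\rho'$ restricts to $\omega_c\pi_c$ on $\F_n$. By Lemma \ref{words}(5) we have $\sigma\ge s(c)$. So $g_{st}(F)\ge s(c)$.

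Now suppose that $F$ is trivial. If $|c|=1$, then $g(F)=g_{st}(F)\ge s(c)=d(c)$ by (A3). If $|c|\ge2$, identify $\pi_1(X)$ with $\F_{|c|}$ using oriented meridians, and consider $\rho_c$. Condition (i) holds by Lemma \ref{test}, condition (ii) by (H3), and condition (iii) by Lemma \ref{form}(1).

The $i$th meridian of $L$ maps to a conjugate of $x_i$ under $\psi$, and to a conjugate of $\pi_c(x_i)$ in $\pi_1(X)$. So $\rho'(x_i)$ is conjugate to $\rho_c\pi_c(x_i)$ in $\Gamma$, and these matrices differ by a power of $\xi$. Thus $\rho'$ restricts to a nonabelian test representation of type $c$. Lemma \ref{words}(5) gives $\sigma\ge m\,d(c)$, and Proposition \ref{lower} gives $g(F)\ge d(c)$.

We have shown, in both categories, that
\begin{equation}\label{all}
\widetilde g_{st}(L,c)=g_{st}(L,c)=s(c),\qquad \widetilde g_{ds}(L,c)=g_{ds}(L,c)=d(c).
\end{equation}
This completes the proof.
\end{proof}

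\subsection{Proof of Theorem \ref{converse}}
For part (2) we need to be able to move arcs into the equator. The following lemma allows this.

\begin{lem}\label{cover}
If $L$ is doubly slice for $c$, then for some $c''\ge c$ the colored link $(L,c'')$ is a cross-section of a trivial spherical link $T''$ such that $\pi_1(S^3-L)\to\pi_1(S^4-T'')$ is surjective.
\end{lem}
\begin{proof}
Let $T$ be a trivial spherical link with cross-section $(L,c)$. Then $S^4-T$ is the connected sum of a central $S^4$ with $|c|$ copies of $S^4-S^2\cong S^1\times\mathbb R^3$. Let $H$ be the image of $\pi_1(S^3-L)$, and let $\widetilde X$ be the corresponding cover of $S^4-T$. It is a connected sum, along a graph, of copies of $S^4$, copies of $\mathbb R^4$, and finite covers of $S^4-S^2$. The space $S^3-L$ lifts to an embedding in $\widetilde X$ which is surjective on $\pi_1$.

The meridians of $L$ lift to loops. So a punctured neighborhood of each component of $L$ lifts to a summand which covers $S^4-S^2$ with degree one. Call such summands \emph{marked}. The group $H$ is the free product of the group of the graph and the groups of the summands, and it is normally generated by the meridians of $L$. Hence the graph is a tree and all unmarked summands are simply connected.

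Keep the summands belonging to a finite subtree which contains the lift of $S^3-L$, and cap off the unused summing spheres with balls. Add the point at infinity to each $\mathbb R^4$, and put the 2-sphere back into each marked summand. We obtain a standard $S^4$ containing a trivial spherical link $T''$ with group $H$, and a 3-sphere which meets $T''$ transversely in $L$. Components of $L$ on the same sphere of $T''$ lie on the same sphere of $T$, with the same relative orientations. So the induced coloring $c''$ satisfies $c''\ge c$.

In the locally flat category this 3-sphere is standard by the Schoenflies theorem \cite{Bro}. In the smooth category, let $B_+$ and $B_-$ be its two sides. Take the connected sum of $(S^4,S^3)$, at a point away from $T''$, with a second copy in which the sides are exchanged. Both new sides are diffeomorphic to $B_+\natural B_-$. This is the complement of a smooth open ball in $S^4$, hence a standard ball. The links $T''$ and $L$ are unchanged.
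\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
In (1), sufficiency is \eqref{all}. For necessity, let $L$ be a boundary link. Doubling disjoint Seifert surfaces shows that $g_{ds}(L)<\infty$, and finiteness for the other colorings will follow from (A1). Condition (A2) holds because an unlinking sequence of genus zero is constant.

For (A1), let $F$ have cross-section $L\sqcup U'$, and take an unlinking sequence for $F$. To treat $\widetilde g_{ds}$, take $F$ trivial and the sequence constant. Join two chosen components of the last term by an arc that misses the interiors of its handlebodies. By general position the arc can be pushed off each handle in turn, and so carried back along the sequence to an arc for $F$. Make this arc transverse to the equator.

Tubing along these arcs, with either relative orientation, gives an unlinking sequence with the same genera for the merged coloring. The cross-section of its first term differs from that of $F$ only by split unknots. This proves (A1).

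For (A3), let $F$ be connected, and let $F^*$ be the largest term of an unlinking sequence. The group of a trivial connected surface is generated by a meridian, so all its stabilizations are trivial by (H1). Thus $F^*$ is trivial. It is obtained from $F$ by attaching thin handles with cores transverse to the equator, and these only add split unknots to the cross-section. Hence $\widetilde g_{ds}(L,c)\le\widetilde g_{st}(L,c)$ when $|c|=1$.

In (2), a set closed under merging is realized by Theorem \ref{main}, with $s=d$ equal to $0$ on the set and $1$ elsewhere. Conversely, let $L$ be doubly slice for $c$, and take $T''$ as in Lemma \ref{cover}. Join any two of its spheres by an arc missing the interiors of the 3-balls that they bound. By surjectivity, the arc is homotopic to one in $S^3$ with endpoints on $L$, and we push this into the open upper hemisphere.

By (H1), tubing along the arc gives a trivial link with cross-section $L$, for either relative orientation. Surjectivity persists by (H2). Repeating this, we reach every coloring $c'\le c''$, and in particular every $c'\le c$.
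\end{proof}

A negative answer to the following question would make admissibility necessary in Theorem \ref{main} as well.

\begin{qn}\label{q}
Can adding a split unknot to a color class lower $g_{st}(L,c)$ or $g_{ds}(L,c)$?
\end{qn}

\subsection{Proof of Theorem \ref{twolink}}
Here a link of two 2-spheres in $S^4$ is weakly (resp.\ strongly) doubly slice if it is a cross-section of an unknotted 3-sphere (resp.\ of a trivial link of two 3-spheres) in $S^5$. Put $\Lambda=\Z[t^{\pm1}]$. The ideal $\mathfrak m=(3,t^2+1)$ is maximal and invariant under $t\mapsto t^{-1}$. The next lemma is a case of the known obstruction from the Farber--Levine pairing; compare \cite{Sto}. We include a proof.

\begin{lem}\label{even}
Let $J$ be a topologically doubly slice 2-knot with finite Alexander module $\mathcal A$. Then $\Lambda/\mathfrak m$ has even multiplicity among the composition factors of $\mathcal A$.
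\end{lem}
\begin{proof}
Write the exterior of the unknotted 3-sphere as $X=X_+\cup_{X_J}X_-$, and use $\Lambda$-coefficients throughout. Since $X\simeq S^1$, we have $\mathcal A=\mathcal A_+\oplus\mathcal A_-$ with $\mathcal A_\pm=H_1(X_\pm)$. As $\partial X_+=X_J\cup(B^3\times S^1)$, excision and duality give
\[
\mathcal A_-\cong H_2(X,X_-)\cong H_2(X_+,X_J)\cong H_2(X_+,\partial X_+)\cong\overline{H^3(X_+)}.
\]
The space $X_+$ is a homology circle, so its $\Lambda$-homology is torsion. The universal coefficient spectral sequence therefore embeds $\Ext^2_\Lambda(\mathcal A_+,\Lambda)$ in $H^3(X_+)$.

The functor $\Ext^2_\Lambda(-,\Lambda)$ is exact on finite modules and takes $\Lambda/\mathfrak m$ to itself. So the multiplicity of $\Lambda/\mathfrak m$ in $\mathcal A_+$ is at most its multiplicity in $\mathcal A_-$. By symmetry the two are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{twolink}]
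Let $K$ be the 2-twist-spun trefoil. It is fibered with fiber a punctured $L(3,1)$ \cite{Zee}, and its Alexander module is $\Lambda/(3,t+1)$. Let $U_1\cup U_2\subset S^4$ be the trivial link, with meridians $x,y$. Let $\eta$ be a circle in its complement representing
\[
y\cdot xyx^{-1}\cdot x^2y^{-2}x^{-2}.
\]
Identify $S^4-\nu(\eta)$ with a tubular neighborhood of $K$, and let $L=L_1\cup L_2$ be the image of $U_1\cup U_2$. Equivalently, replace $\nu(\eta)$ by the exterior $X_K$.

The circle $\eta$ is null-homotopic in $S^4-U_i$, so $U_i$ bounds a ball that misses $\eta$. Thus each $L_i$ is unknotted. The standard map from the exterior of $U_1\cup U_2$ to $S^1\vee S^1$ may be assumed to factor through $\eta$ on $\nu(\eta)$, and it then extends over $X_K$. So $L$ is a boundary link.

For weak double sliceness we argue as in \cite[Theorem 3.2]{JKK}. Every 2-knot is slice \cite{Ker}, so $K$ is a cross-section of a 3-knot $K'\subset S^5$. With either quasi-orientation, $U_1\cup U_2$ is a cross-section of an unknotted 3-sphere $T$. Identify $S^5-\nu(\eta)$ with a neighborhood of $K'$, extending the identification in the equator. The image of $T$ has cross-section $L$. It is unknotted, because $\eta$ is null-homotopic in $S^5-T$ and so misses a ball bounded by $T$.

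Suppose now that $L$ is a cross-section of a trivial link $T_1\cup T_2$. The 3-fold cyclic cover of $S^5$ branched along $T_1$ is $S^5$, and $T_2$ lifts to three unknotted spheres. The preimage of the equator is a 4-sphere, since $L_1$ is unknotted. Hence a lift $J$ of $L_2$ is a topologically doubly slice 2-knot.

In the 3-fold cover of $S^4$ branched along $U_1$, a lift of $U_2$ is unknotted and has linking numbers $1,1,-2$ with the three lifts of $\eta$. The knot $J$ is obtained from it by replacing a neighborhood of each of these lifts by $X_K$. In the infinite cyclic cover, a lift with linking number $e$ contributes $|e|$ copies of the infinite cyclic cover of $X_K$, each with deck transformation $t^e$. By the Mayer--Vietoris sequence, the Alexander module of $J$ is
\[
\Lambda/(3,t+1)\oplus\Lambda/(3,t+1)\oplus\Lambda/(3,t^2+1).
\]
Here $\Lambda/\mathfrak m$ occurs exactly once, which contradicts Lemma \ref{even}.
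\end{proof}

\end{document}
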